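\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\order}{order}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\rem}{\paragraph*{Remarks}}

\begin{document}
\title{Linear Phase Lifting Factorizations:\\ A Short Proof of Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of Brislawn's unique lifting factorization theorems for whole- and half-sample symmetric filter banks, both reversible and irreversible. A lifting step adds a Laurent polynomial to the ratio of the two suitably aligned filters, or to its reciprocal. For a nontrivial linear phase step that Laurent polynomial is unbounded at infinity. Hence every nonempty irreducible cascade makes the ratio tend to zero or infinity, whereas for a base filter bank it has a finite nonzero limit. Uniqueness follows by cancellation, with no computation of support intervals or polyphase orders. Existence follows by minimizing the sum of the degrees of the two filters.
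\end{abstract}

\section{Introduction}\label{sec:Intro}
A two-channel FIR perfect reconstruction filter bank has many lifting factorizations~\cite{DS}. Brislawn~\cite[Theorems~1 and~2]{GLS2} showed that the freedom disappears when the lifting steps must preserve linear phase. A whole-sample symmetric (WS) filter bank has exactly one irreducible factorization of this kind, and a half-sample symmetric (HS) filter bank has exactly one up to a transfer of gain. This paper gives a simpler proof of both theorems.

The original proof has three ingredients: the existence theorems of Brislawn and Wohlberg~\cite[Theorems~9 and~14]{BW}, a uniqueness theorem for cascades that increase polyphase order~\cite[Theorem~1]{GLS1}, and nine lemmas in~\cite{GLS2} that establish this increase. The lemmas follow both ends of each filter's support through a cascade and then convert to polyphase supports, with cases for symmetry class, step type, and parity. The later accounts~\cite{Survey,Structure} rest on the same argument, and we know of no other proof. We use none of the three ingredients. Instead we ask only whether the ratio of the two scalar filters stays bounded as $z\to\infty$.

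The underlying principle is classical. It is Klein's ``ping-pong'' argument for free products, which is applied to $2\times2$ matrices in, e.g.,~\cite{LU}. Related degree arguments give the normal forms of Nagao~\cite{Nagao} and Cohn~\cite{Cohn} for matrices over polynomial rings. In filter bank theory, Vetterli and Herley~\cite{VH} used continued fractions to construct complementary filters. Our existence argument is a condensed scalar form of order reduction, the method of~\cite{BW}. The contribution here is the observation that ping-pong on the filter ratio handles both symmetry classes, including the unknown HS base filter bank, in one short lemma.

The rest of the Introduction supplies the definitions. Section~\ref{sec:Sufficient} contains the uniqueness argument, Sections~\ref{sec:WS} and~\ref{sec:HS} prove the WS and HS theorems, and Section~\ref{sec:Concl} concludes.

\subsection{Filter Banks}
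A \emph{filter} is a Laurent polynomial $F\in\mathbb{R}[z,z^{-1}]$. For $F\neq0$, let $\deg F$ be the largest exponent of $z$ that occurs in $F$, and let $\order(F)$ be the largest exponent minus the smallest. A \emph{filter bank} is a $2\times2$ matrix $\mathbf{H}(z)$ of filters with determinant~1. Its scalar filters are
\begin{equation}\label{scalar}
\begin{bmatrix}H_0(z)\\ H_1(z)\end{bmatrix}
\equiv\mathbf{H}(z^2)\begin{bmatrix}1\\ z\end{bmatrix}.
\end{equation}
The even and odd parts of $H_i$ determine row $i$ of $\mathbf{H}$. In particular, neither scalar filter is zero. Call $\deg H_0+\deg H_1$ the \emph{total degree} of $\mathbf{H}$. The next lemma is a form of the familiar constraint on the sum of the filter lengths~\cite{NV}.

\begin{lem}\label{lem:parity}
The total degree of a filter bank is either even or equal to~1.
\end{lem}
\begin{IEEEproof}
Place~\eqref{scalar} at $-z$ and at $z$ side by side and take determinants:
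\[ H_0(-z)H_1(z)-H_0(z)H_1(-z)=2z. \]
If the total degree $d$ is odd, the two products have opposite leading coefficients. Their difference then has degree $d$, so $d=1$.
\end{IEEEproof}

\subsection{Lifting Factorizations}\label{sec:Intro:Lifting}
The \emph{lifting steps} with lifting filter $S$ are
\[
\upsilon(S)\equiv\begin{bmatrix}1&S\\0&1\end{bmatrix}
\quad\text{and}\quad
\lambda(S)\equiv\begin{bmatrix}1&0\\S&1\end{bmatrix}.
\]
Their \emph{update characteristics} are $m=0$ and $m=1$, respectively. By~\eqref{scalar}, left multiplication by a step of characteristic $m$ fixes $H_{1-m}$ and makes the replacement
\begin{equation}\label{update}
H_m(z)\;\longmapsto\;H_m(z)+S(z^2)\,H_{1-m}(z).
\end{equation}
If $\deg H_m-\deg H_{1-m}=2\deg S$, then using a suitable real multiple of $S$ in~\eqref{update} cancels the leading term of $H_m$ and lowers the total degree. In that case we say that $S$ \emph{reduces} $H_m$.

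Write $\mathbf{D}_K\equiv\diag(1/K,K)$ for real $K\neq0$. A \emph{lifting factorization} with base $\mathbf{B}$ is an expression
\begin{equation}\label{cascade}
\mathbf{H}=\mathbf{D}_K\,\mathbf{S}_{N-1}\cdots\mathbf{S}_0\,\mathbf{B},\qquad N\geq0,
\end{equation}
in which each $\mathbf{S}_n$ is a lifting step. The cascade of steps, and the factorization, are \emph{irreducible} if no step equals $\mathbf{I}$ and the characteristics alternate.

\subsection{Group Lifting Structures}\label{sec:Intro:GLS}
Following~\cite{GLS1}, a \emph{group lifting structure} $\mathfrak{S}=(\mathscr{D},\mathscr{U},\mathscr{L},\mathfrak{B})$ lists the factors allowed in~\eqref{cascade}. The gain matrix comes from a group $\mathscr{D}$, the steps from groups $\mathscr{U}=\upsilon(\mathscr{P}_0)$ and $\mathscr{L}=\lambda(\mathscr{P}_1)$, and the base from a set $\mathfrak{B}$ of filter banks. Here $\mathscr{P}_0$ and $\mathscr{P}_1$ are additive groups of filters. Let $\mathscr{C}$ be the group generated by $\mathscr{U}\cup\mathscr{L}$. Every element of $\mathscr{C}$ is the product of an irreducible cascade, since a shortest cascade representing it is irreducible.

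Put $\gamma_K\mathbf{A}\equiv\mathbf{D}_K\mathbf{A}\mathbf{D}_K^{-1}$. The structure is \emph{$\mathscr{D}$-invariant} if $\gamma_K$ preserves $\mathscr{U}$ and $\mathscr{L}$ for all $\mathbf{D}_K\in\mathscr{D}$. Because $\gamma_K$ multiplies a lifting filter by $K^{\pm2}$, this holds whenever $\mathscr{P}_0$ and $\mathscr{P}_1$ are real vector spaces.

Irreducible factorizations in $\mathfrak{S}$ are \emph{unique modulo rescaling} if any two of them with the same product,
\begin{equation}\label{two}
\mathbf{D}_K\,\mathbf{S}_{N-1}\cdots\mathbf{S}_0\,\mathbf{B}
=\mathbf{D}_{K'}\,\mathbf{S}'_{N'-1}\cdots\mathbf{S}'_0\,\mathbf{B}',
\end{equation}
satisfy, with $\alpha\equiv K/K'$,
\begin{equation}\label{rescale}
N'=N,\qquad \mathbf{B}'=\mathbf{D}_\alpha\mathbf{B},\qquad
\mathbf{S}'_n=\gamma_\alpha\mathbf{S}_n\quad(0\leq n<N).
\end{equation}
When $\alpha=1$ this says that the two factorizations are identical.

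\section{Sufficient Conditions for Unique Factorization}\label{sec:Sufficient}
Fix an integer $c$, which will be $1$ for WS and $0$ for HS filter banks. Associate with a filter bank the two ratios
\[
R_0\equiv\frac{z^cH_0(z)}{H_1(z)},\qquad R_1\equiv\frac{1}{R_0}.
\]
By~\eqref{update}, a step of characteristic $m$ acts on $R_m$ by addition:
\begin{equation}\label{translate}
R_m\longmapsto R_m+T,\qquad
T(z)\equiv\begin{cases}z^{c}\,S(z^2)&\text{if $m=0$,}\\ z^{-c}\,S(z^2)&\text{if $m=1$.}\end{cases}
\end{equation}
Call $T$ the \emph{increment} of the step. All limits and bounds below refer to $z\to\infty$. A filter bank is \emph{balanced} if $R_0$ and $R_1$ are both bounded, that is, if $\deg H_1=\deg H_0+c$.

\begin{lem}\label{lem:unique}
Let $\mathfrak{S}$ be a $\mathscr{D}$-invariant group lifting structure such that
\begin{enumerate}
\item every filter bank in $\mathfrak{B}$ is balanced, and
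\item every step in $\mathscr{U}\cup\mathscr{L}$ other than $\mathbf{I}$ has an increment of positive degree.
\end{enumerate}
Then irreducible factorizations in $\mathfrak{S}$ are unique modulo rescaling.
\end{lem}
\begin{IEEEproof}
Suppose that $R_m$ is bounded, and apply a nontrivial step of characteristic $m$ from $\mathscr{U}\cup\mathscr{L}$. Since $|T|\to\infty$, the new ratios satisfy $|R_m|\to\infty$ and $R_{1-m}\to0$. Thus the new filter bank is unbalanced. Its ratio $R_{1-m}$ is bounded, so the same reasoning applies to a next step of characteristic $1-m$, and so on. For a balanced filter bank we may start with either value of $m$. Therefore:
\begin{itemize}
\item[$(*)$] \emph{No nonempty irreducible cascade of steps from $\mathscr{U}\cup\mathscr{L}$ takes a balanced filter bank to a balanced one.}
\end{itemize}

Now assume~\eqref{two}. Put $\mathbf{A}_n\equiv\gamma_\alpha\mathbf{S}_n\in\mathscr{U}\cup\mathscr{L}$, so that
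\[
\mathbf{A}_{N-1}\cdots\mathbf{A}_0\,(\mathbf{D}_\alpha\mathbf{B})
=\mathbf{S}'_{N'-1}\cdots\mathbf{S}'_0\,\mathbf{B}'.
\]
Both cascades are irreducible. Both $\mathbf{B}'$ and $\mathbf{D}_\alpha\mathbf{B}$ are balanced, since gain scaling does not change degrees. Cancel the leftmost steps of the two sides for as long as they agree, leaving $i$ steps on the left and $j$ on the right. If $i=j=0$ we have~\eqref{rescale}. Otherwise,
\[
\mathbf{B}'=(\mathbf{S}'_0)^{-1}\cdots(\mathbf{S}'_{j-1})^{-1}\,
\mathbf{A}_{i-1}\cdots\mathbf{A}_0\,(\mathbf{D}_\alpha\mathbf{B}).
\]
If $i,j\geq1$ and the two steps at the junction have the same characteristic, merge them into one step, which is nontrivial because $\mathbf{S}'_{j-1}\neq\mathbf{A}_{i-1}$. The cascade is now nonempty and irreducible, contradicting~$(*)$.
\end{IEEEproof}

\rem
The first paragraph of the proof shows that the most recently updated filter dominates the other one at infinity. This is a one-sided, qualitative counterpart of the support formulas in~\cite[Lemmas~5 and~8]{GLS2}, and it is all that uniqueness requires.

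\section{Whole-Sample Symmetric Filter Banks}\label{sec:WS}
Call a filter \emph{symmetric} if $F(z^{-1})=F(z)$. The WS group $\mathscr{W}$ consists of the filter banks for which
\begin{equation}\label{WS}
H_0(z)\ \text{ and }\ z^{-1}H_1(z)\ \text{ are symmetric.}
\end{equation}
By~\eqref{scalar}, this is the condition $\mathbf{H}(z^{-1})=\diag(1,z^{-1})\,\mathbf{H}(z)\diag(1,z)$ of~\cite[Definition~8]{GLS1}. The irreversible structure $\mathfrak{S}_{\mathscr{W}}$ allows all gains $K\neq0$, the single base $\mathbf{I}$, and the vector spaces of lifting filters
\[
\mathscr{P}_0\equiv\{S:S(z^{-1})=zS(z)\},\qquad
\mathscr{P}_1\equiv\{S:S(z^{-1})=z^{-1}S(z)\}.
\]
In this section $c=1$, so each of these two conditions says exactly that the increment $T$ in~\eqref{translate} is symmetric.

The reversible structure $\mathfrak{S}_{\mathscr{W}_r}$ further requires $K=1$ and lifting filters with dyadic rational coefficients. By definition, $\mathscr{W}_r$ is the set of filter banks that factor in $\mathfrak{S}_{\mathscr{W}_r}$.

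\subsection{Main Uniqueness Result}
\begin{thm}[{Brislawn~\cite[Theorem~1]{GLS2}}]\label{thm:WS}
Each member of $\mathscr{W}$ has exactly one irreducible factorization in $\mathfrak{S}_{\mathscr{W}}$. Each member of $\mathscr{W}_r$ has exactly one in $\mathfrak{S}_{\mathscr{W}_r}$.
\end{thm}
\begin{IEEEproof}
Existence is Lemma~\ref{lem:WS} below for $\mathscr{W}$, and holds by definition for $\mathscr{W}_r$ (take a shortest cascade).

The base $\mathbf{I}$ has scalar filters $1$ and $z$, so it is balanced. The increment of a nontrivial step is nonzero, is symmetric, and contains only odd powers of $z$, so its degree is positive. Lemma~\ref{lem:unique} therefore gives~\eqref{rescale}, and $\mathbf{B}=\mathbf{B}'=\mathbf{I}$ forces $\alpha=1$. This covers $\mathfrak{S}_{\mathscr{W}_r}$ too, since its factorizations are factorizations in $\mathfrak{S}_{\mathscr{W}}$.
\end{IEEEproof}

\subsubsection{Applications}
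The ratio also displays the factors. Suppose $N\geq1$, let $T_n$ be the increment of $\mathbf{S}_n$, and let $m$ be the characteristic of the last step. Iterating~\eqref{translate} gives, for the product $\mathbf{S}_{N-1}\cdots\mathbf{S}_0$,
\[
R_m=T_{N-1}+\cfrac{1}{T_{N-2}+\cfrac{1}{\ddots+\cfrac{1}{T_0+1}}}\;,
\]
which is read as $T_0+1$ when $N=1$. By the proof of Lemma~\ref{lem:unique}, $R_m-T_{N-1}$ is bounded. Comparing growth rates and using symmetry yields
\[ \order(H_m)-\order(H_{1-m})=2\deg T_{N-1}=2\order(S_{N-1}). \]
This recovers the observation in~\cite[Example~1]{GLS2} that the filter lengths differ by two precisely when the last lifting filter has order one.

\subsection{Existence of WS Factorizations}
\begin{lem}\label{lem:WS}
Every $\mathbf{H}\in\mathscr{W}$ has an irreducible factorization in $\mathfrak{S}_{\mathscr{W}}$.
\end{lem}
\begin{IEEEproof}
A step adds $T$ times one of the two filters in~\eqref{WS} to the other. Since $T$ is symmetric, $\mathscr{C}\mathbf{H}\subset\mathscr{W}$. By~\eqref{WS}, every $\mathbf{G}\in\mathscr{W}$ has $d_0\equiv\deg G_0\geq0$ and $d_1\equiv\deg G_1\geq1$, so we can choose $\mathbf{G}\in\mathscr{C}\mathbf{H}$ of least total degree.

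If $d_0-d_1=2k$ for an integer $k\geq0$, then $z^k+z^{-1-k}\in\mathscr{P}_0$ reduces $G_0$. If $d_1-d_0=2k$ for an integer $k\geq1$, then $z^k+z^{1-k}\in\mathscr{P}_1$ reduces $G_1$. Minimality excludes both, so $d_0+d_1$ is odd, and Lemma~\ref{lem:parity} gives $d_0=0$, $d_1=1$. The symmetric filters $G_0$ and $z^{-1}G_1$ thus have degree zero and are constant. As $\det\mathbf{G}=1$, we get $\mathbf{G}=\mathbf{D}_K$ for some $K$. Hence $\mathbf{H}\in\mathscr{C}\mathbf{D}_K=\mathbf{D}_K\mathscr{C}$, and a shortest cascade gives an irreducible factorization.
\end{IEEEproof}

\section{Half-Sample Symmetric Filter Banks}\label{sec:HS}
The HS class $\mathfrak{H}$ consists of the filter banks for which
\begin{equation}\label{HS}
H_i(z^{-1})=(-1)^i z^{-1}H_i(z),\qquad i=0,1.
\end{equation}
By~\eqref{scalar}, this is the condition $\mathbf{H}(z^{-1})=\diag(1,-1)\,\mathbf{H}(z)\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ of~\cite[Definition~9]{GLS1}. The irreversible structure $\mathfrak{S}_{\mathfrak{H}}$ allows all gains $K\neq0$. Its vector space of lifting filters, for either characteristic, and its set of bases are
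\[
\mathscr{P}\equiv\{S:S(z^{-1})=-S(z)\},\qquad
\mathfrak{B}_{\mathfrak{H}}\equiv\{\mathbf{B}\in\mathfrak{H}:\order(B_0)=\order(B_1)\}.
\]
In this section $c=0$. By~\eqref{HS}, the exponents in $H_i$ come in pairs $k$, $1-k$, so
\begin{equation}\label{HSorder}
\deg H_i\geq1\quad\text{and}\quad\order(H_i)=2\deg H_i-1.
\end{equation}

The reversible structure $\mathfrak{S}_{\mathfrak{H}_r}$ further requires $K=1$, dyadic lifting filters, and a base in $\mathfrak{B}_{\mathfrak{H}}$ that is itself a product of dyadic lifting steps, not necessarily of linear phase. By definition, $\mathfrak{H}_r$ is the set of filter banks that factor in $\mathfrak{S}_{\mathfrak{H}_r}$.

\subsection{Main Uniqueness Result}
\begin{thm}[{Brislawn~\cite[Theorem~2]{GLS2}}]\label{thm:HS}
Each member of $\mathfrak{H}$ has an irreducible factorization in $\mathfrak{S}_{\mathfrak{H}}$, and it is unique modulo rescaling. Each member of $\mathfrak{H}_r$ has exactly one irreducible factorization in $\mathfrak{S}_{\mathfrak{H}_r}$.
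\end{thm}
\begin{IEEEproof}
Existence is Lemma~\ref{lem:HS} below for $\mathfrak{H}$, and holds by definition for $\mathfrak{H}_r$ (take a shortest cascade).

Every base is balanced, by~\eqref{HSorder}. A nonzero $S\in\mathscr{P}$ has no constant term and its exponents come in pairs $\pm k$, so the increment $S(z^2)$ has positive degree. Lemma~\ref{lem:unique} gives uniqueness modulo rescaling. Two factorizations in $\mathfrak{S}_{\mathfrak{H}_r}$ are factorizations in $\mathfrak{S}_{\mathfrak{H}}$ with $K=K'=1$, so for them $\alpha=1$.
\end{IEEEproof}

\subsection{Existence of HS Factorizations}
\begin{lem}\label{lem:HS}
Every $\mathbf{H}\in\mathfrak{H}$ has an irreducible factorization in $\mathfrak{S}_{\mathfrak{H}}$.
\end{lem}
\begin{IEEEproof}
For $S\in\mathscr{P}$, multiplication by $S(z^2)$ exchanges the two symmetries in~\eqref{HS}, so $\mathscr{C}\mathbf{H}\subset\mathfrak{H}$ by~\eqref{update}. Total degrees in $\mathfrak{H}$ are at least~2 by~\eqref{HSorder}, and hence even by Lemma~\ref{lem:parity}. Choose $\mathbf{B}\in\mathscr{C}\mathbf{H}$ of least total degree. If its two degrees differed, then $\deg B_m-\deg B_{1-m}=2k$ for some $m$ and some integer $k\geq1$, and $z^k-z^{-k}\in\mathscr{P}$ would reduce $B_m$. So the degrees agree, and $\mathbf{B}\in\mathfrak{B}_{\mathfrak{H}}$ by~\eqref{HSorder}. Since $\mathbf{H}\in\mathscr{C}\mathbf{B}$, a shortest cascade gives an irreducible factorization with $K=1$.
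\end{IEEEproof}

\section{Conclusions}\label{sec:Concl}
Both main theorems of~\cite{GLS2} have been derived from the definitions, including existence and the reversible cases. Uniqueness rests on one fact: a nontrivial linear phase lifting step adds an unbounded term to a ratio of the filters, so a nonempty irreducible cascade cannot lead from one balanced filter bank to another. Existence rests on cancelling leading terms until the total degree is least. The polyphase order-increasing property of~\cite{GLS1,GLS2} is not needed for either part.

\end{document}
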